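# AN ELEMENTARY PROOF OF THE LIMIT THEOREM FOR WHITTLE ESTIMATES IN FRACTIONAL AUTOREGRESSIVE SPATIAL PROCESSES

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Boissy, Bhattacharyya, Li and Richardson on Whittle estimation for a Gaussian lattice process with long memory. The published statement needs two corrections: its limiting covariance is too large by the factor $16\pi^4$, and the exact order of the estimation error is $(\operatorname{Log}N)^2/N$. In particular, the bound $\hat d_N-d=O_P((\operatorname{Log}N)^3/N)$ is valid but not sharp.

**1. Introduction and main results.** The lattice autoregression of Martin [16] has geometrically decaying correlations. Boissy, Bhattacharyya, Li and Richardson [3] gave it long memory by adding a fractional difference in each direction:

$$
(1-\alpha B_1)(1-\beta B_2)(1-B_1)^{d_1}(1-B_2)^{d_2}X_{st}=\varepsilon_{st}.\tag{1.1}
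$$

Here $B_1,B_2$ are the backward shifts and $\varepsilon$ is Gaussian white noise of variance $\sigma^2$. For planar data, the edge of the sample biases the Whittle estimator by an amount that cannot be neglected, as Guyon [11] observed under short memory. For long memory fields, Ludeña and Lavielle [15] control the bias by tapering, and Beran, Ghosh and Schell [2] use least squares instead. The subject of [3], and of this note, is the unmodified Whittle estimator.

Write $I=[-\pi,\pi]$ and $\theta=(\alpha,\beta,d_1,d_2)'$, and set

$$
p(x;\alpha,d)=|1-\alpha e^{ix}|^2|1-e^{ix}|^{2d},\qquad w_\theta(x,y)=p(x;\alpha,d_1)\,p(y;\beta,d_2).
$$

The spectral density belonging to (1.1) is

$$
f(x,y,\theta)=\frac{\sigma^2}{4\pi^2w_\theta(x,y)}.\tag{1.2}
$$

For observations on $\{1,\dots,N\}^2$ with sample mean $\overline X_N$, put

$$
I_N(x,y)=\frac1{N^2}\Big|\sum_{k,\ell=1}^Ne^{i(kx+\ell y)}(X_{k\ell}-\overline X_N)\Big|^2,\qquad
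\sigma_N^2(\theta)=\int_{I^2}\frac{I_N(x,y)}{f(x,y,\theta)}\,dx\,dy.
$$

Let $\Theta$ be any subset of $(-1,1)^2\times(-\frac12,\frac12)^2$ whose interior contains the true value $\theta_0=(\alpha_0,\beta_0,d_{10},d_{20})'$. The estimator $\hat\theta_N$ is a measurable minimizer of $\sigma_N^2$ over $\Theta$. One exists, for example, when $\Theta$ is compact.

THEOREM 1.1. *Let $X$ be a stationary Gaussian process on $\mathbb Z^2$ with arbitrary mean $\mu$ and spectral density $f(\cdot,\cdot,\theta_0)$, where $|\alpha_0|,|\beta_0|<1$ and $0<d_{10},d_{20}<\frac12$. Then $\hat\theta_N\to\theta_0$ almost surely.*

Two matrices enter the main theorem. The first is the matrix $A_N$ supplied by the mean value theorem:

$$
\partial_\theta\sigma_N^2(\hat\theta_N)-\partial_\theta\sigma_N^2(\theta_0)=A_N(\hat\theta_N-\theta_0).\tag{1.3}
$$

Each row of $A_N$ is the corresponding row of the Hessian of $\sigma_N^2$ at a measurably chosen point between $\theta_0$ and $\hat\theta_N$. The point may depend on the row. The second is the matrix (3.1) of [3],

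$$
\Sigma=\int_{I^2}uu'\,dx\,dy,\qquad u=\partial_\theta\operatorname{Log}w_\theta\big|_{\theta=\theta_0}.
$$

THEOREM 1.2. *Under the assumptions of Theorem* 1.1:

(a) $N(\hat\theta_N-\theta_0)+NA_N^{-1}E\big(\partial_\theta\sigma_N^2(\theta_0)\big)\xrightarrow{D}\mathcal N(0,8\pi^2\Sigma^{-1})$;

(b) $N(\operatorname{Log}N)^{-2}(\hat\theta_N-\theta_0)\xrightarrow{P}8\pi\Sigma^{-1}\tau$, *where* $\tau=(0,\,0,\,d_{10}\tan\pi d_{10},\,d_{20}\tan\pi d_{20})'$.

REMARK 1.3. The hypotheses and the estimator are those of [3, Theorem 1.2], but that theorem is false as printed, and the above is its corrected form. In (a), the printed covariance is $128\pi^6\Sigma^{-1}$. The discrepancy arises because $A_N$ tends to $4\pi^2\Sigma$, whereas [3] uses the limit $\Sigma$. In (b), it is asserted in [3] that $N(\operatorname{Log}N)^{-3}(\hat\theta_N-\theta_0)$ tends to the nonzero vector $\frac{64\pi^2}{3}\Sigma^{-1}(0,0,d_{10},d_{20})'$. By Theorem 1.2(b), that limit is zero. Remark 4.2 locates the error. The $O_P$ bound announced in the abstract of [3] follows from (b).

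The proof of normality in [3] uses the method of moments and rests on the combinatorial theorem of Fox and Taqqu [6] on traces of Toeplitz products of every length. Other approaches to such quadratic forms are given by Giraitis and Surgailis [8] and surveyed in [7]. The known results for fields are reviewed by Lavancier and Philippe [14]. The bias is treated in [3] by a separate argument, in which a singular convolution is expanded and integrated against the Fejér kernel.

Neither trace asymptotics of higher order nor kernel estimates are needed here. Everything is deduced from the Fourier coefficients of $p$ and $1/p$. One tail sum of these coefficients gives normality and also removes the sample mean (Lemma 3.1). The bias then comes from $\sum_{k\le N}k^{-1}\operatorname{Log}k$. Apart from textbook facts, only the autocovariance formula (2.4) for fractional noise is quoted.

Several ideas are borrowed. The consistency argument follows the plan of Hannan [12], and the diagonalization in Lemma 2.2 is classical [10]. The Kronecker factorization and the reduction of the bias to Cesàro sums come from [3]. Fox and Taqqu [5] bounded such sums through the decay of Fourier coefficients. Comparing Toeplitz products in Frobenius norm is standard for bounded symbols [9], the remainder in Lemma 3.1 is that of Widom's identity [17], and Dahlhaus [4] uses a related comparison under long memory. The argument closest to Section 3 is that of Ben Hariz, Bui and Esstafa [1]. For more general spectral densities in one dimension, they also split an operator into a main part and a Hilbert–Schmidt remainder, using Dirichlet kernel bounds and the fourth moment theorem.

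**2. Proof of Theorem 1.1.** Passing to $(X-\mu)/\sigma$, we may assume that $\mu=0$ and $\sigma=1$. From now on, single letters $s,t$ denote lattice sites, $w=w_{\theta_0}$ and $\nu=d_{10}+d_{20}\in(0,1)$. Constants $C$ may depend on the parameters.

For a periodic function $h$ of one or two variables, let $\langle h\rangle$ be its average and $\hat h(k)=\langle he^{-ik\cdot}\rangle$ its Fourier coefficients. Let $T_N(h)=(\hat h(s-t))$, indexed by $\{1,\dots,N\}$ or $\{1,\dots,N\}^2$ accordingly. For $(h_1\otimes h_2)(x,y)=h_1(x)h_2(y)$, the matrix $T_N(h_1\otimes h_2)$ is the Kronecker product $T_N(h_1)\otimes T_N(h_2)$. The operator and Frobenius norms are written $\|\cdot\|$ and $\|\cdot\|_F$.

The autocovariance is $\gamma=\widehat{1/w}$, so the data vector $\mathbf X$ has covariance matrix $\Gamma_N=T_N(1/w)$. With $\mathbf 1$ the vector of ones and $\tilde{\mathbf X}=\mathbf X-\overline X_N\mathbf 1$,

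$$
\sigma_N^2(\theta)=16\pi^4\langle w_\theta I_N\rangle,\qquad \langle hI_N\rangle=N^{-2}\tilde{\mathbf X}'T_N(h)\tilde{\mathbf X}.\tag{2.1}
$$

The logarithmic series gives, in $L^2(I)$ and for $|\alpha|\le1$,

$$
\operatorname{Log}p(x;\alpha,d)=-2\sum_{k\ge1}\frac{\alpha^k+d}{k}\cos kx.\tag{2.2}
$$

Thus $\operatorname{Log}w_\theta$ has average zero, as do its first and second derivatives at $\theta_0$. Moreover,

$$
u=-2\sum_{k\ge1}\big(\alpha_0^{k-1}\cos kx,\ \beta_0^{k-1}\cos ky,\ k^{-1}\cos kx,\ k^{-1}\cos ky\big)'.\tag{2.3}
$$

The four components are linearly independent, so $W:=\langle uu'\rangle=\Sigma/(4\pi^2)$ is positive definite.

LEMMA 2.1. *Let $p=p(\cdot;\alpha,d)$ with $|\alpha|<1$ and $0<d<\frac12$, and put $\kappa(\delta)=-\pi^{-1}\Gamma(1+2\delta)\sin\pi\delta$. As $k\to\infty$, the coefficients $\hat p(k)$ and $\widehat{\partial_\alpha p}(k)$ are $O(k^{-2d-1})$, and*

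$$
\widehat{1/p}\,(k)\sim\frac{\kappa(-d)}{(1-\alpha)^2}\,k^{2d-1},\qquad
\widehat{\partial_dp}(k)\sim-2\kappa(d)(1-\alpha)^2k^{-2d-1}\operatorname{Log}k.
$$

*All four sequences are even in $k$.*

PROOF. For $0<|\delta|<\frac12$ and $k\ge1$, the autocovariance formula for fractional noise (Hosking [13]) reads

$$
\big\langle|1-e^{ix}|^{2\delta}e^{-ikx}\big\rangle=\kappa(\delta)\frac{\Gamma(k-\delta)}{\Gamma(k+1+\delta)}.\tag{2.4}
$$

By Stirling's formula this is asymptotic to $\kappa(\delta)k^{-2\delta-1}$. Its logarithmic derivative in $\delta$ is $-2\operatorname{Log}k+O(1)$, because $\Gamma'(z)/\Gamma(z)=\operatorname{Log}z+O(1/z)$. The left side may be differentiated under the integral, which gives the asymptotics for $\partial_d|1-e^{ix}|^{2d}$ as well.

Let $c_k$ be any of these coefficient sequences. It remains to multiply the underlying function by a factor $m(x)$ equal to $|1-\alpha e^{ix}|^{\pm2}$ or $\partial_\alpha|1-\alpha e^{ix}|^2$. In each case $\hat m$ decays geometrically. We have $c_{k-j}/c_k\to1$ for fixed $j$. Also $|c_{k-j}/c_k|\le C(1+|j|)^3$ for large $k$, since $2+|k-j|$ and $2+k$ differ by at most the factor $1+|j|$. Dominated convergence yields $\sum_j\hat m(j)c_{k-j}/c_k\to m(0)$, as required. □

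The next lemma is used both for consistency and for normality.

LEMMA 2.2. *Let $R_N$ be real symmetric matrices, $M_N=\Gamma_NR_N$ and $Y_N=\mathbf X'R_N\mathbf X-E(\mathbf X'R_N\mathbf X)$.*

(a) *If $\|M_N\|_F=O(N^{-\epsilon})$ for some $\epsilon>0$, then $Y_N\to0$ almost surely.*

(b) *If symmetric matrices $S_N$ satisfy $\|M_N-S_N\|_F\to0$, $\|S_N\|\to0$ and $\|S_N\|_F^2\to v$, then $Y_N\xrightarrow{D}\mathcal N(0,2v)$.*

PROOF. The eigenvalues $\lambda_j$ of $M_N$ are those of $\Gamma_N^{1/2}R_N\Gamma_N^{1/2}$. Hence $Y_N$ is distributed as $\sum\lambda_j(Z_j^2-1)$ with independent standard normal $Z_j$. For real $z$ with $|z|\,\|M_N\|\le\frac14$,

$$
\operatorname{Log}Ee^{zY_N}=\sum_j\Big(-z\lambda_j-\tfrac12\operatorname{Log}(1-2z\lambda_j)\Big)=z^2\operatorname{Tr}(M_N^2)\big(1+O(|z|\,\|M_N\|)\big).
$$

Recall that $\|A\|\le\|A\|_F$ and $|\operatorname{Tr}AB|\le\|A\|_F\|B\|_F$. In (a), the right side stays bounded for $z=\pm N^{\epsilon/2}$. Therefore $P(|Y_N|>\eta)=O(\exp(-\eta N^{\epsilon/2}))$, and the Borel–Cantelli lemma applies. In (b), $\|M_N\|\to0$ and $\operatorname{Tr}M_N^2\to v$, so $Ee^{zY_N}\to e^{vz^2}$ for every real $z$. □

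LEMMA 2.3. *With probability one, $\langle h_NI_N\rangle\to\langle h/w\rangle$ for all continuous periodic functions $h_N,h$ such that $h_N\to h$ uniformly.*

PROOF. Lemma 2.1 gives $\sum_{s,t}|\gamma(s-t)|=O(N^{2+2\nu})$, where $s,t$ run over the observed sites. Since $|\gamma|\le\gamma(0)$,

$$
E\overline X_N^{\,2}=O(N^{2\nu-2}),\qquad\|\Gamma_N\|_F=O(N^{1+\nu}).\tag{2.5}
$$

For fixed $k\in\mathbb Z^2$, the coefficient $\hat I_N(k)=N^{-2}\sum_{s-t=k}\tilde X_s\tilde X_t$ is a quadratic form in $\mathbf X$. Its modulus is at most $N^{-2}\tilde{\mathbf X}'\tilde{\mathbf X}\le N^{-2}\mathbf X'\mathbf X$. Its symmetric matrix therefore has $\|R_N\|\le N^{-2}$, and $\|\Gamma_NR_N\|_F=O(N^{\nu-1})$. Its mean tends to $\gamma(k)$, because $E\overline X_N^{\,2}\to0$.

By Lemma 2.2(a), almost surely $\hat I_N(k)\to\gamma(k)$ for every $k$. This proves the claim for a fixed trigonometric polynomial. The general case follows by uniform approximation, since $I_N\ge0$ and $\langle I_N\rangle=\hat I_N(0)$ is bounded. □

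PROOF OF THEOREM 1.1. Fix an outcome for which Lemma 2.3 holds. Suppose that $\hat\theta_N\to\theta=(\alpha,\beta,d_1,d_2)'$ along a subsequence, where $\theta\in[-1,1]^2\times[-\frac12,\frac12]^2$. Put $r=w_\theta/w$.

Let $0\le\chi\le1$ be continuous, periodic and zero near the axes $xy=0$. Then $\chi w_{\hat\theta_N}\to\chi w_\theta$ uniformly along the subsequence. As $\hat\theta_N$ is a minimizer,

$$
\langle\chi r\rangle=\lim\langle\chi w_{\hat\theta_N}I_N\rangle\le\lim\langle wI_N\rangle=1.
$$

Letting $\chi\uparrow1$ gives $\langle r\rangle\le1$, while $\langle\operatorname{Log}r\rangle=0$ by (2.2). The nonnegative function $r-1-\operatorname{Log}r$ must therefore vanish almost everywhere, so $r=1$.

Now (2.2) gives $\alpha^k+d_1=\alpha_0^k+d_{10}$ for all $k\ge1$. The right side converges to $d_{10}<\frac12$, which excludes $\alpha=\pm1$. Hence $d_1=d_{10}$, and then $\alpha=\alpha_0$. The same applies to $(\beta,d_2)$. Thus $\theta_0$ is the only limit point of $\hat\theta_N$. □

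**3. Proof of Theorem 1.2(a).** The main estimate is one-dimensional.

LEMMA 3.1. *Let $p$ be as in Lemma* 2.1 *and let $q$ be one of $p$, $\partial_\alpha p$, $\partial_dp$. Then:*

(a) $\|T_N(1/p)T_N(q)-T_N(q/p)\|_F^2=o(N)$;

(b) *the vector $T_N(q)\mathbf 1$ has $\ell^1$-norm $O(N^{1-2d}\operatorname{Log}N)$.*

PROOF. By Lemma 2.1, for $N\ge2$ and $1\le k\le N$,

$$
L_k:=\sum_{m\notin[1,N]}|\hat q(m-k)|\le C\min(k,N+1-k)^{-2d}\operatorname{Log}N.\tag{3.1}
$$

(a) Write $a=\widehat{1/p}$. Since $\hat q$ is summable and $1/p$ is integrable,

$$
\widehat{q/p}\,(j-k)=\sum_{m\in\mathbb Z}a(j-m)\hat q(m-k).\tag{3.2}
$$

The $(j,k)$ entry of $T_N(1/p)T_N(q)$ consists of the terms with $1\le m\le N$. Column $k$ of the difference in (a) is therefore

$$
-\sum_{m\notin[1,N]}\hat q(m-k)\,\mathbf a_m,\qquad\mathbf a_m=(a(j-m))_{j=1}^N.
$$

The $N$ indices $j-m$ are distinct and $|a(n)|\le C(1+|n|)^{2d-1}$. Hence $\|\mathbf a_m\|^2\le C\sum_{j=1}^Nj^{4d-2}$ for every $m$. By the triangle inequality and (3.1), the squared Frobenius norm is at most

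$$
\sup_m\|\mathbf a_m\|^2\sum_{k=1}^NL_k^2\le C\operatorname{Log}^2N\sum_{j=1}^Nj^{4d-2}\sum_{k=1}^Nk^{-4d}=O\big(N^{|4d-1|}\operatorname{Log}^4N\big).
$$

Indeed, for $d\ne\frac14$ one sum is bounded and the other is $O(N^{|4d-1|})$, while for $d=\frac14$ both are $O(\operatorname{Log}N)$. Since $|4d-1|<1$, (a) follows.

(b) The function $q$ is continuous and vanishes at $0$, so $\sum_{m\in\mathbb Z}\hat q(m)=0$. The $k$th entry of $T_N(q)\mathbf 1$ thus has modulus at most $L_k$. Now sum (3.1) over $k$. □

For $\theta$ near $\theta_0$ both memory parameters are positive, so $w_\theta$ and its first two $\theta$-derivatives are jointly continuous in $(x,y,\theta)$. We may therefore differentiate (2.1) under the integral. Put

$$
G_N=\frac{\partial_\theta\sigma_N^2(\theta_0)}{16\pi^4}=\langle uwI_N\rangle.
$$

With $p_1=p(\cdot;\alpha_0,d_{10})$ and $p_2=p(\cdot;\beta_0,d_{20})$,

$$
uw=(\partial_\alpha p_1\otimes p_2,\ \ p_1\otimes\partial_\beta p_2,\ \ \partial_{d_1}p_1\otimes p_2,\ \ p_1\otimes\partial_{d_2}p_2)'.\tag{3.3}
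$$

Each component has the form $q_1\otimes q_2$, and Lemma 3.1 applies to both factors.

LEMMA 3.2. *Let $c\in\mathbb R^4$ and $g=(c'u)w$. Then:*

(a) $E\big|Nc'G_N-N^{-1}\mathbf X'T_N(g)\mathbf X\big|\to0$;

(b) $Nc'(G_N-EG_N)\xrightarrow{D}\mathcal N(0,2c'Wc)$.

PROOF. (a) Let $b=T_N(g)\mathbf 1$. By (3.3) and Lemma 3.1(b), $\sum_t|b_t|=O(N^{2-2\nu}\operatorname{Log}^2N)$. Also

$$
\tilde{\mathbf X}'T_N(g)\tilde{\mathbf X}-\mathbf X'T_N(g)\mathbf X=\sum_tb_t\,\overline X_N(\overline X_N-2X_t).
$$

By (2.5) and the Cauchy–Schwarz inequality, $E|\overline X_N(\overline X_N-2X_t)|\le CN^{\nu-1}$. The expected modulus of the sum is thus $O(N^{1-\nu}\operatorname{Log}^2N)=o(N)$. In view of (2.1), this proves (a).

(b) For a component $q_1\otimes q_2$ of (3.3), put $P_i=T_N(1/p_i)T_N(q_i)$ and $U_i=T_N(q_i/p_i)$. Parseval's identity gives $\|U_i\|_F^2\le N\langle(q_i/p_i)^2\rangle=O(N)$. By Lemma 3.1(a),

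$$
\|P_1\otimes P_2-U_1\otimes U_2\|_F\le\|P_1-U_1\|_F\|P_2\|_F+\|U_1\|_F\|P_2-U_2\|_F=o(N).
$$

Take $R_N=N^{-1}T_N(g)$ and $S_N=N^{-1}T_N(c'u)$. Summing over the four components, we obtain $\|\Gamma_NR_N-S_N\|_F\to0$.

By (2.3), the Fourier coefficients of $c'u$ lie on the two axes and are $O(1/|k|)$. The absolute row sums of the symmetric matrix $S_N$ are therefore $O(N^{-1}\operatorname{Log}N)$, so $\|S_N\|\to0$. Finally, by monotone convergence,

$$
\|S_N\|_F^2=\sum_{|k|,|\ell|<N}\Big(1-\frac{|k|}N\Big)\Big(1-\frac{|\ell|}N\Big)\big|\widehat{c'u}(k,\ell)\big|^2\to\langle(c'u)^2\rangle=c'Wc.
$$

Lemma 2.2(b) and part (a) complete the proof. □

PROOF OF THEOREM 1.2(a). Put $H_N=A_N/(16\pi^4)$. Theorem 1.1 and Lemma 2.3, applied to each entry, show that almost surely

$$
H_N\to\Big\langle\frac{\partial_\theta^2w_{\theta_0}}{w}\Big\rangle=\langle uu'\rangle+\langle\partial_\theta^2\operatorname{Log}w_{\theta_0}\rangle=W.\tag{3.4}
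$$

Equivalently, $A_N\to4\pi^2\Sigma$. Almost surely, for large $N$, the matrix $H_N$ is invertible and $\hat\theta_N$ is interior to $\Theta$. The gradient of $\sigma_N^2$ then vanishes at $\hat\theta_N$, and (1.3) becomes $\hat\theta_N-\theta_0=-H_N^{-1}G_N$. The expression in Theorem 1.2(a) is therefore

$$
N(\hat\theta_N-\theta_0)+NH_N^{-1}EG_N=-H_N^{-1}\,N(G_N-EG_N).\tag{3.5}
$$

By Lemma 3.2(b) and the Cramér–Wold device, $N(G_N-EG_N)\xrightarrow{D}\mathcal N(0,2W)$. Hence (3.5) converges in law to $\mathcal N(0,2W^{-1})=\mathcal N(0,8\pi^2\Sigma^{-1})$. □

**4. Proof of Theorem 1.2(b).** It remains to evaluate $EG_N$. For $p$ and $q$ as in Lemma 3.1, define

$$
V_N(q)=\frac1N\operatorname{Tr}[T_N(1/p)T_N(q)]=\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)e_k,\qquad e_k=\widehat{1/p}\,(k)\,\hat q(k).
$$

By Lemma 3.2(a), the component of $EG_N$ corresponding to $q_1\otimes q_2$ in (3.3) equals

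$$
N^{-2}\operatorname{Tr}[\Gamma_NT_N(q_1\otimes q_2)]+o(1/N)=V_N(q_1)V_N(q_2)+o(1/N).\tag{4.1}
$$

LEMMA 4.1. *As $N\to\infty$,*

$$
V_N(p)\to1,\qquad V_N(\partial_\alpha p)=O\Big(\frac{\operatorname{Log}N}N\Big),\qquad V_N(\partial_dp)\sim-\frac{2d\tan\pi d}{\pi}\,\frac{\operatorname{Log}^2N}N.
$$

PROOF. By (3.2), $\sum_{k\in\mathbb Z}e_k=\langle q/p\rangle$. Hence

$$
V_N(q)=\langle q/p\rangle-\frac2N\sum_{k=1}^Nke_k-2\sum_{k>N}e_k.\tag{4.2}
$$

The first term is $1$ for $q=p$, and is $0$ for the two derivatives by (2.2). For $q=p$ and $q=\partial_\alpha p$, Lemma 2.1 gives $e_k=O(k^{-2})$. The other terms of (4.2) are then $O(N^{-1}\operatorname{Log}N)$.

For $q=\partial_dp$, Lemma 2.1 and the identity $\Gamma(1+2d)\Gamma(1-2d)=2\pi d/\sin2\pi d$ give

$$
e_k\sim-2\kappa(d)\kappa(-d)\frac{\operatorname{Log}k}{k^2}=\frac{2d\tan\pi d}{\pi}\,\frac{\operatorname{Log}k}{k^2}.\tag{4.3}
$$

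The last term of (4.2) is $O(N^{-1}\operatorname{Log}N)$. The middle term has the stated asymptotics, because $\sum_{k\le N}k^{-1}\operatorname{Log}k\sim\frac12\operatorname{Log}^2N$. □

PROOF OF THEOREM 1.2(b). By (3.3), (4.1) and Lemma 4.1, $N(\operatorname{Log}N)^{-2}EG_N\to-2\tau/\pi$. The right side of (3.5) is bounded in probability. Dividing (3.5) by $\operatorname{Log}^2N$ and using (3.4), we conclude that

$$
\frac{N}{\operatorname{Log}^2N}(\hat\theta_N-\theta_0)\xrightarrow{P}\frac2\pi W^{-1}\tau=8\pi\Sigma^{-1}\tau.\qquad\square
$$

REMARK 4.2. The third power of the logarithm in [3] comes from its Lemma 4.1(i), whose detailed proof is not printed there. That lemma assigns the exact order $y\operatorname{Log}^2y$, as $y\to0+$, to

$$
\psi(y)=\int_I\frac{\partial_dp(x)}{p(y-x)}\,dx=2\pi\sum_{k\in\mathbb Z}e_k\cos ky,
$$

where $e_k$ is as in (4.3). However, $\sum_ke_k=0$, so

$$
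|\psi(y)|=4\pi\Big|\sum_{k\ge1}e_k(1-\cos ky)\Big|\le C\sum_{k\ge1}\frac{\operatorname{Log}(k+1)}{k^2}\min(1,k^2y^2)=O(y|\operatorname{Log}y|).
$$

The leading term claimed in that lemma is thus absent. The lower bound in Lemma A.2 of [3], which concerns the case $\alpha=0$, fails for the same reason.

## REFERENCES

[1] BEN HARIZ, S., BUI, D.-Q. and ESSTAFA, Y. (2026). Quantitative central limit theorem for an integrated periodogram via the fourth moment theorem. arXiv:2604.00642.

[2] BERAN, J., GHOSH, S. and SCHELL, D. (2009). On least squares estimation for long-memory lattice processes. *J. Multivariate Anal.* **100** 2178–2194.

[3] BOISSY, Y., BHATTACHARYYA, B. B., LI, X. and RICHARDSON, G. D. (2005). Parameter estimates for fractional autoregressive spatial processes. *Ann. Statist.* **33** 2553–2567.

[4] DAHLHAUS, R. (1989). Efficient parameter estimation for self-similar processes. *Ann. Statist.* **17** 1749–1766.

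[5] FOX, R. and TAQQU, M. S. (1986). Large-sample properties of parameter estimates for strongly dependent stationary Gaussian time series. *Ann. Statist.* **14** 517–532.

[6] FOX, R. and TAQQU, M. S. (1987). Central limit theorems for quadratic forms in random variables having long-range dependence. *Probab. Theory Related Fields* **74** 213–240.

[7] GINOVYAN, M. S., SAHAKYAN, A. A. and TAQQU, M. S. (2014). The trace problem for Toeplitz matrices and operators and its impact in probability. *Probab. Surv.* **11** 393–440.

[8] GIRAITIS, L. and SURGAILIS, D. (1990). A central limit theorem for quadratic forms in strongly dependent linear variables and its application to asymptotical normality of Whittle's estimate. *Probab. Theory Related Fields* **86** 87–104.

[9] GRAY, R. M. (2006). Toeplitz and circulant matrices: A review. *Found. Trends Commun. Inf. Theory* **2** 155–239.

[10] GRENANDER, U. and SZEGŐ, G. (1958). *Toeplitz Forms and Their Applications*. Univ. California Press, Berkeley.

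[11] GUYON, X. (1982). Parameter estimation for a stationary process on a $d$-dimensional lattice. *Biometrika* **69** 95–105.

[12] HANNAN, E. J. (1973). The asymptotic theory of linear time-series models. *J. Appl. Probab.* **10** 130–145.

[13] HOSKING, J. R. M. (1981). Fractional differencing. *Biometrika* **68** 165–176.

[14] LAVANCIER, F. and PHILIPPE, A. (2008). Some convergence results on quadratic forms for random fields and application to empirical covariances. arXiv:0812.4166.

[15] LUDEÑA, C. and LAVIELLE, M. (1999). The Whittle estimator for strongly dependent stationary Gaussian fields. *Scand. J. Statist.* **26** 433–450.

[16] MARTIN, R. J. (1979). A subclass of lattice processes applied to a problem in planar sampling. *Biometrika* **66** 209–217.

[17] WIDOM, H. (1976). Asymptotic behavior of block Toeplitz matrices and determinants. II. *Adv. Math.* **21** 1–29.
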